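\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\sg}{\sigma}
\newcommand{\cD}{\mathcal D}

\title{\large\bf HOW FAR POSITIVE DIAGRAMS AND POSITIVE BRAIDS\\
CAN BE FROM MINIMAL ONES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no function of the braid index bounds the number of strands
needed for a positive braid representation. For all $n>m\ge8$ there are
hyperbolic knots of braid index $m$ whose smallest positive braids have
$n$ strands. For $m\ge10$ they can be chosen so that every positive
diagram exceeds the crossing number by at least $n-m-O(1)$. This answers
two questions of Stoimenow.

In the opposite direction, we prove Stoimenow's conjecture that
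$c(K)\ge c(D)-2g(K)+1$ for every reduced positive diagram $D$ of a
non-trivial knot $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

A reduced alternating diagram has the least possible number of crossings,
and a reduced alternating braid has the least possible number of strands.
For positive diagrams and braids one can at best hope that \emph{some}
positive representative is minimal. This holds for positive braids with a
full twist \cite{FW}, but Stoimenow \cite[theorem 1]{St1} showed that it
fails in general.

Write $b(K)$ for the braid index and $b_p(K)$ for the least number of
strands of a positive braid with closure $K$. The examples in \cite{St1}
are an 11 crossing knot whose positive diagrams need 12 crossings, and two
knots with $b=4$ and $b_p=5$. Connected sums make $b_p-b$ large, but $b$
grows in proportion. Stoimenow asked whether $b_p-b$ is unbounded on prime
knots (question 3), and whether every braid positive knot has a positive,
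or even braid positive, minimal diagram (question 1). The later results we
know of give cases where no gap occurs. One has $b_p=b$ if $b\le3$
\cite{St2}, and quasipositive links have quasipositive minimal braids
\cite{Ha}.

We show that both gaps can be arbitrarily large on a single hyperbolic
knot, while the braid index stays fixed.

\begin{theorem}\label{main}
There is a constant $C$ such that for all integers $n>m\ge8$ there are
infinitely many hyperbolic braid positive knots $K$ with
\[
b(K)=m,\qquad b_p(K)=n,
\]
all of whose positive braid diagrams have at least $c(K)+n-m-C$ crossings.

If $m\ge10$, the knots can be chosen so that \emph{every} positive diagram
has at least $n$ Seifert circles and at least $c(K)+n-m-C$ crossings.
\end{theorem}

Thus the answer to question 3 is yes, and the answer to question 1 is no
in both of its forms. A homogeneous diagram of a positive knot is positive
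apart from nugatory crossings \cite[theorem 4 and corollary 4.1]{Cr}, so
the theorem holds for homogeneous diagrams and braids as well.

One then wants to know how large the excess of crossings can be. The
general estimate quoted in \cite{St1} is $c(K)\ge\sqrt{2c(D)}$ for a
reduced positive diagram $D$ \cite{St3}. A linear one was proposed as
conjecture 1 of \cite{St1}, where it is recorded for fibered knots and for
genus at most two. We prove it in full.

\begin{theorem}\label{conj}
If $D$ is a reduced positive diagram of a non-trivial knot $K$, then
\[
c(K)\ge c(D)-2g(K)+1 .
\]
In particular $c(D)\le 2c(K)-2$.
\end{theorem}

Both inequalities are equalities for the $(2,q)$-torus knot, drawn as the
closure of $(\sg_1\cdots\sg_{q-1})^2$.

The knots of theorem \ref{main} contain a long spiral, which can be
unwound only at the price of a bounded number of negative crossings. They
are described in \S\ref{S2}. In \S\ref{S3} we show that their long twist
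regions would be visible in any smaller positive diagram, and then rule
out such a diagram by a planarity argument. This uses the geometry of
augmented links, due to Adams \cite{Ad2} and Agol--Thurston \cite{La}.
Theorem \ref{conj} is proved independently in \S\ref{S4}, by estimating
the total degree of the skein polynomial from both sides. The method of
based skein resolutions used there goes back to \cite{Mo,Cr}; see also
\cite{DHL}.

Theorem \ref{main} leaves the braid indices $4$ to $7$ undecided, and its
proof does not say how long the twist regions must be.

\begin{question}
What is the least $m$ such that $b_p$ is unbounded on braid positive knots
of braid index $m$? By \cite{St2} and theorem \ref{main}, $4\le m\le 8$.
\end{question}

\subsection{Definitions and notation}

In the Artin generator $\sg_i$ the strand moving to the right passes over.
The exponent sum of a braid $\gamma$ is $[\gamma]$. For a diagram $D$ we
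write $c(D)$, $c_+(D)$, $w(D)$ and $s(D)$ for the number of crossings, the
number of positive crossings, the writhe and the number of Seifert
circles. The Seifert graph has the Seifert circles as vertices and the
crossings as edges. Its bridges are the nugatory crossings, and $D$ is
\emph{reduced} if there are none. For a positive diagram $D$ of a knot $K$
we have by \cite{Cr}
\begin{equation}\label{genus}
c(D)=2g(K)-1+s(D).
\end{equation}
A link diagram has at least as many Seifert circles as components, since
$s(D)$ is at least the braid index \cite{Ya}.

The skein polynomial $P(v,z)$ is $1$ on the unknot and satisfies
\begin{equation}\label{skein}
P(D_+)=v^2P(D_-)+vz\,P(D_0).
\end{equation}
A split trivial component multiplies it by $(v^{-1}-v)/z$. We use Morton's
inequality $\max\deg_zP(D)\le c(D)-s(D)+1$ \cite{Mo}. We also use that the
\emph{MWF bound} $\frac12\operatorname{span}_vP+1$ is a lower bound for
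the braid index \cite{Mo,FW}.

A \emph{crossing circle} of a twist region is a small unknot around its
two strands. A \emph{crossing disc} is a disc which is bounded by such a
circle, meets the knot twice, and misses the other crossing circles. All
twist regions with a crossing circle that occur in our knots have parallel
oriented strands.

\section{Some positive braid knots of small braid index}\label{S2}

\subsection{The construction}

Fix $r\in\{3,5\}$, $l\ge2$ and $k>r$, and put
\[
m=l+r+3,\qquad n=l+k+3 .
\]
In $B_n$ let
\[
\rho=\sg_{l+1}\cdots\sg_{l+k},\qquad
\bar\rho=\sg_{l+k}\cdots\sg_{l+1},\qquad
\rho'=\sg_{l+1}\cdots\sg_{l+k-1},
\]
\[
X=\sg_l^*\sg_{l-1}^*\cdots\sg_1^*,\qquad Y=\sg_{n-2}^*\sg_{n-1}^*,
\]
and consider the word
\begin{equation}\label{word}
X\rho'\bar\rho\,Y\cdot X\rho Y\cdot(\bar\rho X\rho Y)^{r-1}.
\end{equation}
Each star is an exponent, chosen separately at each occurrence. We call
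the $N=(r+1)(l+2)$ starred factors \emph{boxes}. Shrinking the boxes of
the closed braid to vertices gives a connected, directed, $4$-valent
spatial graph $G$.

Changing the parity of a box between two different components merges
them. So we can fix an $\varepsilon\in\{0,1\}$ for each box such that
these exponents give a knot. For $\nu\ge1$ give each box the exponent
$\varepsilon+2\nu$. Let $D_\nu$ be the resulting closed positive braid and
$K_\nu$ its knot.

Draw $D_\nu$ on a cylinder, with angle $\theta$ and a transverse
coordinate $u$. The boxes of the words $X$ lie in the \emph{left part}
$u<0$, those of the words $Y$ in the \emph{right part} $u>1$, and all
other crossings in the \emph{middle part} $0<u<1$. Let $x_0,\dots,x_r$ be
the boxes of $\sg_l$ and $y_0,\dots,y_r$ those of $\sg_{n-2}$, in the
order of \eqref{word}. The middle part is crossed by the edges
\[
R_i\colon x_i\to y_i\quad(0\le i\le r),\qquad
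L_0\colon y_0\to x_0,\qquad L_1\colon y_r\to x_1,\qquad
L_i\colon y_{i-1}\to x_i\quad(2\le i\le r).
\]
Following the strands through \eqref{word} gives this picture, in which
all these edges are monotone in $u$.
\begin{itemize}
\item For $i\ge1$, the edges $R_i$ and $L_i$ are the moving strands of the
words $\rho$ and $\bar\rho$. They go straight across, in the cyclic order
$L_1,R_1,\dots,L_r,R_r$.
\item $R_0$ is the moving strand of $\rho'$. It starts between $R_r$ and
$L_1$, and passes over $L_1$ close to $u=1$.
\item $L_0$ spirals $k$ times around the cylinder from $u=1$ to $u=0$. It
passes under the $R_i$ and over the other $L_i$.
\end{itemize}
The graph $G$ is the edge-disjoint union of $l+4$ directed cycles. Two of
them are
\[
U=R_0L_0\qquad\text{and}\qquad M=L_1R_1\cdots L_rR_r,
\]
and $U$ crosses each edge of $M$ exactly $k$ times. The others run along
the braid positions $1,\dots,l,n-1,n$. Let $W$ be the one at position
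$l-1$ and $W'$ the one at position $n$.

\subsection{Braid index and crossing number}

\begin{proposition}\label{pb}
We have $b(K_\nu)=m$ and $c(D_\nu)\ge c(K_\nu)+n-m-C$, where $C$ is an
absolute constant.
\end{proposition}

\begin{proof}
Lift the $R_i$ above the projection surface and push the $L_i$ below it.
The spheres $u=0$ and $u=1$ cut $S^3$ into a left ball, a right ball and a
product region. The projection surface cuts the latter into an upper and a
lower half. The knot runs in turn through the left ball, the upper half,
the right ball and the lower half. It passes from each piece to the next
through a disc, which it meets $r+1$ times. The four pieces are solid
cylinders, and glued end to end they form an unknotted solid torus.

In the upper half we see an $(r+1)$-braid independent of $k$. In the lower
half we see an $(r+1)$-braid in which one strand circles the others, once
more for each increase of $k$. Put $\tau=\sg_{l+1}\cdots\sg_{l+r}$ and
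$\bar\tau=\sg_{l+r}\cdots\sg_{l+1}$. In the left ball fix an angle
$\theta$. Pull the incoming strands back to this angle below everything,
and the outgoing strands forward to it above everything. The tangle
becomes $(X\tau)^{r+1}$ with its first $l$ strands closed, up to fixed
braids on the incoming and on the outgoing strands. The right ball is
treated in the same way.

Swinging the closing arcs around the solid torus, we obtain $K_\nu$ as the
closure of the $m$-braid
\[
(X\tau)^{r+1}\,\alpha_1\,(Y\bar\tau)^{r+1}\,\alpha_2\,
(\tau\bar\tau)^{\pm k}\,\alpha_3 .
\]
Here $Y$ now means $\sg_{m-2}^*\sg_{m-1}^*$, the boxes keep their
exponents, and the lengths of the words $\alpha_j$ depend only on $r$.
Outside the boxes this word has at most $2rk+C$ letters, whereas
\eqref{word} has $2rk+k-1$. As $k-1\ge n-m$, this proves the second claim,
and also $b(K_\nu)\le m$.

For the reverse inequality we use a known monotonicity (compare
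\cite{GM,It}). For a positive $j$-braid $\gamma$ let
$\tilde P(\gamma)=v^{j-1-[\gamma]}P(\hat\gamma)$. Then
\[
\tilde P(\gamma\sg_i^2)=\tilde P(\gamma)+z\tilde P(\gamma\sg_i).
\]
Every positive braid link other than an unlink is the closure of a
positive braid $\gamma\sg_i^2$ \cite{Bu}. By induction, $\tilde P$ is a
polynomial in $1-v^2$ and $z^{\pm1}$ with non-negative coefficients. Hence
replacing $\sg_i^2$ by $\sg_i$ or by $1$ in a positive braid never
increases the MWF bound.

Such replacements delete all boxes. What remains is the split union of
$l+2$ trivial circles and the closure of $\rho'(\bar\rho\rho)^r$. The
latter consists of a $(k,1)$-curve and a $(1,r)$-curve on two parallel
standard tori. Exchanging the two solid tori shows that it is also the
closure of
\[
\sg_1\cdots\sg_{r-1}(\sg_r\cdots\sg_1\sg_1\cdots\sg_r)^k\in B_{r+1}.
\]
Each bracket can be reduced to $1$, or to a word whose permutation is any
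chosen transposition $(i\ \,r+1)$. An $r$-cycle on $\{1,\dots,r\}$ is a
product of $r+1\le k$ such transpositions. So we can reach a positive pure
braid, and from it the trivial braid, by braid relations and deletion of
squares. The MWF bound of $K_\nu$ is therefore at least $(l+2)+(r+1)=m$.
\end{proof}

\subsection{The augmented link}

Let $Q$ be the exterior of $K_\nu$ together with the $N$ crossing circles
of its boxes. It does not depend on $\nu$. The exterior of $K_\nu$ is
obtained from $Q$ by Dehn fillings whose slopes tend to infinity with
$\nu$.

\begin{proposition}\label{ph}
The manifold $Q$ is hyperbolic, and each crossing circle bounds only one
crossing disc up to isotopy. In particular $K_\nu$ is hyperbolic for large
$\nu$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the punctured sphere $u=0$. Double the left part by
reflection in $\Sigma$, and regard the boxes as vertices. Each box has two
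side faces and two end faces. Since the boxes of neighbouring generators
alternate, the doubled diagram has the following property.
\begin{itemize}
\item[$(*)$] Two faces share at most one edge. The only faces adjacent to
both side faces of a box are its two end faces.
\end{itemize}
So the doubled diagram is connected, prime and twist-reduced, with at
least two twist regions. The fully augmented link of such a diagram is
hyperbolic \cite[chapter 7]{Pu}.

The reflection is realized by an isometry. Hence the left part of $Q$ is
hyperbolic with totally geodesic boundary $\Sigma$. In particular it is
irreducible, atoroidal and acylindrical, and $\Sigma$ is incompressible.
The same holds for the right part, and the middle part is
$\Sigma\times[0,1]$. A union of two such manifolds along $\Sigma$ is
irreducible, atoroidal, anannular and Haken (compare \cite{My}). It is
therefore hyperbolic, and so are its long fillings \cite{Th}.

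The uniqueness of the discs follows by a reflection argument of the kind
used in \cite{MR}. Let $E$ be the standard disc of a crossing circle, say
in the left part, and let $E'$ be another crossing disc for it. Every
essential simple closed curve on the punctured disc $E'$ is peripheral. So
acylindricity lets us isotope $E'$ off $\Sigma$, and we may work in the
double.

There all crossing discs can be made totally geodesic \cite{Ad}. Any two
of them are disjoint or equal, since their slopes agree on common cusps
and they contain no simple closed geodesics. Suppose $E'\ne E$. Then $E'$
misses all standard discs. By regluing along these we remove the half
twists, so that reflection in the projection plane becomes an isometry.

The disc $E'$ meets this plane. So it meets its mirror image, and hence
equals it. Thus $E'$ consists of two half discs over an arc which joins
the side faces of the box and crosses two edges. By $(*)$ this arc runs
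through an end face. Each half space, cut along the standard discs, is a
ball. So $E'$ is parallel to $E$.
\end{proof}

\section{The positive diagrams of these knots}\label{S3}

Call a diagram \emph{admissible} if all its crossings are positive and, in
case $r=3$, it is a closed braid diagram. We apply this also to diagrams
of the spatial graph $G$. For these we require the two incoming edges at
each vertex to be adjacent. Their Seifert circles are obtained by
smoothing all crossings and vertices according to orientation. Vertices
are not rigid: twisting at a vertex does not change the spatial graph.

\subsection{Long twist regions are visible}

\begin{proposition}\label{pv}
Suppose that for infinitely many $\nu$ the knot $K_\nu$ has an admissible
diagram with fewer than $n$ Seifert circles. Then so does $G$.
\end{proposition}

\begin{proof}
\emph{Step 1: the number of twist regions is bounded.}
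Let $D$ be such a diagram of $K_\nu$. All terms $O(1)$ refer to
$\nu\to\infty$. By \eqref{genus},
\[
c(D)=c(D_\nu)+O(1)=2N\nu+O(1).
\]
We use the Kauffman bracket \cite{Ka}. Let $d=-A^2-A^{-2}$, and let $e$ be
the unoriented smoothing of a crossing $\sg$. Then
$\sg^{2\nu}=A^{2\nu}(1-e/d)+A^{-6\nu}e/d$. Expanding all boxes gives
\[
\langle D_\nu\rangle=\sum_{j=0}^N A^{2N\nu-8j\nu}f_j ,
\]
with $f_j\in\mathbb Q(A)$ independent of $\nu$. Here $f_N\ne0$, since it
is a non-zero multiple of the bracket of a link diagram. So
$\min\deg\langle D_\nu\rangle=-6N\nu+O(1)$. The same holds for
$\langle D\rangle$, because the writhes differ by $O(1)$.

Let $s_B$ be the number of loops obtained by the unoriented smoothing of
all crossings of $D$. Then $\min\deg\langle D\rangle\ge-c(D)-2s_B+2$
\cite{Ka}, and therefore $s_B\ge c(D)-O(1)$.

The orientation alternates along each loop, so each loop contains an even
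number of the $2c(D)$ edges. Hence all but $O(1)$ edges lie on loops with
just two edges. Two such edges run from one crossing to another and form a
closed curve. The other four edge ends at these crossings lie on the same
side of it, since as many strands must enter a disc as leave it. So the
two edges bound a bigon face. Thus $D$ consists of $O(1)$ twist regions
with parallel strands, counting single crossings as twist regions.

Pass to a subsequence. Then all our diagrams arise from one diagram by
inserting full twists in $N'$ twist regions, and the number of twists in
each of these tends to infinity. Among all sequences of this kind, choose
one with $N'$ least.

Let $K'$ be the knot of the fixed diagram, let $a_1,\dots,a_{N'}$ be the
crossing circles, and let $Q'$ be the exterior of their union. No two
$a_j$ have longitudes that cobound an annulus in $Q'$. Otherwise we could
move all inserted twists from one region to the other. This would preserve
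the knot, admissibility and the number of Seifert circles, and would
reduce $N'$.

\emph{Step 2: $Q'$ is hyperbolic.}
It is irreducible, because each $a_j$ has linking number $\pm2$ with $K'$.
Let $Z$ be a piece of its JSJ decomposition, and let $Z_\nu$ be its image
after the fillings which produce the exterior of $K_\nu$. If $Z$ is
hyperbolic, so is $Z_\nu$ for large $\nu$.

If $Z$ is Seifert fibered, its base orbifold has negative Euler
characteristic. Filling along $a_j$ creates a cone point whose order tends
to infinity, unless the fiber is the longitude of $a_j$. Apart from this
exception, the base of $Z_\nu$ has negative Euler characteristic for large
$\nu$.

In the exceptional case the regular fibers have linking number $0$ with
each other and $\pm2$ with $K'$. On the boundary of a solid torus in
$S^3$, an essential simple curve which does not link its parallel is a
meridian or a longitude. It follows that $Z$ has no singular fiber and
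does not border on $K'$. Nor does it border on another $a_i$: the meridian
of $a_i$ does not link $K'$, and its longitude would give an excluded
annulus. So $Z_\nu$ is the product of a circle and a planar surface with
at least two boundary components.

In all cases $Z_\nu$ is irreducible with incompressible boundary, and the
piece bordering on the knot is not $T^2\times[0,1]$. A JSJ torus of that
piece would therefore be essential in the exterior of the hyperbolic knot
$K_\nu$. So $Q'$ is a single piece. It is not Seifert fibered, since its
fillings are hyperbolic.

\emph{Step 3: comparison.}
By Thurston's Dehn surgery theorem, for small $\delta>0$ and large $\nu$
the cores of the fillings of $Q$ are the closed geodesics of length less
than $\delta$ in the complement of $K_\nu$. The same holds for $Q'$. By
Mostow--Prasad rigidity, an equivalence from the oriented knot of $D$ to
that of $D_\nu$ can thus be isotoped to carry crossing circles to crossing
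circles. By proposition \ref{ph} it can be isotoped further to carry
crossing discs to crossing discs.

Collapse these discs to points. We see that shrinking the $N'$ twist
regions of $D$ to vertices gives a diagram of $G$. It is admissible and
has as many Seifert circles as $D$.
\end{proof}

\subsection{Positive diagrams of the graph}

Let $\cD$ be an admissible diagram of $G$. Denote the vertices of $M$, in
order, by $p_i$, $i\in\mathbb Z/2r$, with the even ones in the left part.
Let $e_i$ be the edge from $p_i$ to $p_{i+1}$, and let
$F_i=e_i\cup e_{i+1}$. Each $p_i$ has two further edges, which we call
\emph{spokes}. For even $i$ one comes from $W$ and one goes to $W$. For
odd $i$ the same holds with $W'$.

\begin{lemma}\label{lx}
The following hold in $\cD$.
\begin{enumerate}
\item[a)] $e_i$ crosses $e_j$ only if $j-i\in\{0,\pm1\}$. It crosses a
spoke only if they have a common end, and it crosses neither $W$ nor $W'$.
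\item[b)] $W$ and its spokes do not cross $W'$ and its spokes. The cycle
$U$ crosses none of these.
\item[c)] $U$ crosses each $F_i$ exactly $2k$ times. It passes under
$F_i\cup F_{i+r}$ exactly $2k$ times, alternately under $F_i$ and under
$F_{i+r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two disjoint directed cycles which do not cross in the original diagram of
$G$ have linking number $0$. Since all crossings of $\cD$ are positive,
they do not cross in $\cD$ either.

Complete $F_i$ to a directed cycle $C_i$, using two spokes and a path in
$W$ ($i$ even) or $W'$ ($i$ odd). Likewise complete the two spokes at
$p_i$ to a directed cycle $C_i'$, using a path in $W$ or $W'$. If $i$ and
$j$ have different parity, then
\begin{itemize}
\item $C_i$ and $C_j$ are disjoint unless $j=i\pm1$;
\item $C_i$ and $C_j'$ are disjoint unless $j=i+1$;
\item $C_i'$ and $C_j'$ are disjoint.
\end{itemize}
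Also $W$ is disjoint from $W'$ and from the cycles with odd index, $W'$ is
disjoint from those with even index, and $U$ is disjoint from all of them.
Among these cycles, only $U$ and the $C_i$ cross each other in the
original diagram. Since $e_i$ lies on both $C_{i-1}$ and $C_i$, we obtain
a) and b). The first claim of c) follows from
$\operatorname{lk}(U,C_i)=k$.

As $r$ is odd, $C_i$ and $C_{i+r}$ are disjoint, and they form an unlink.
Its group is free on positive meridians $\xi,\eta$, and the original
diagram shows that $U$ represents $(\xi\eta)^k$. In $\cD$ the two unknots
do not cross. So the Wirtinger generators on each of them coincide, and
give a new free basis $\xi',\eta'$. In this basis $U$ spells the positive
word given by its undercrossings.

The change of basis is trivial on the abelianization. By Nielsen's theorem
on the free group of rank two, it is inner. So the word of $U$ is a cyclic
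permutation of $(\xi'\eta')^k$.
\end{proof}

\begin{lemma}\label{lu}
The closed curve $U$ in $\cD$, taken by itself, has at least $k$ Seifert
circles.
\end{lemma}

\begin{proof}
\textbf{Case $r=3$.}
We claim that $M$ has no self-crossing. Otherwise, by a), some $F_i$
contains a closed directed loop $\lambda$. The curves $\lambda$, $W$ and
$W'$ are disjoint, and each of them winds around the braid axis. So one of
them separates the other two.

But $\lambda$ does not separate $W$ from $W'$, since $e_{i+3}$ and two
spokes join them while missing $\lambda$. And $W$ does not separate
$\lambda$ from $W'$, since $M$ and a spoke join them while missing $W$.
The same applies with $W$ and $W'$ exchanged. This proves the claim.

So $M$ goes around the axis once, and $F_0$ and $F_3$ occupy disjoint
intervals of angles. By c), $U$ goes from $F_0$ to $F_3$ and back $k$
times. It therefore goes around the axis at least $k$ times.

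\medskip\noindent
\textbf{Case $r=5$.}
Choose points $S\in W$ and $S'\in W'$. Extend one spoke at each $p_i$
along $W$ or $W'$ to $S$ or $S'$, and perturb the extensions to be
generic. Together with $M$ they form a graph with vertices $S,S',p_i$. By
a) and b), edges of this graph without a common end do not cross.

Let $\Gamma_i=\Gamma_{i+5}$ be the cycle of this graph formed by $e_i$,
$e_{i+5}$ and the extended spokes at their four ends. It misses $F_{i+2}$
and $F_{i+7}$.

\emph{Every generic path from $F_{i+2}$ to $F_{i+7}$ crosses $\Gamma_i$ an
odd number of times.} By symmetry let $i=0$. It suffices to check this for
one path $\gamma$ from $p_3$ to $p_8$. The nine paths
\[
p_3p_2p_1,\quad p_3p_4p_5,\quad \gamma,\quad
Sp_0p_1,\quad Sp_6p_5,\quad Sp_8,\quad
S'p_1,\quad S'p_5,\quad S'p_7p_8
\]
form a drawing of $K_{3,3}$ with vertex classes $\{p_3,S,S'\}$ and
$\{p_1,p_5,p_8\}$. In any generic drawing of $K_{3,3}$, the number of
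crossings between non-adjacent edges is odd \cite{vK}. Here all such
crossings involve $\gamma$, and the four edges not adjacent to $\gamma$
form $\Gamma_0$. This proves the assertion.

By c), the numbers of crossings of $U$ with two consecutive edges $e_j$
add up to $2k$. So the same is true for $e_i$ and $e_{i+5}$, and by b) the
curve $U$ crosses $\Gamma_i$ exactly $2k$ times. The $2k$ undercrossings
with $F_{i+2}\cup F_{i+7}$ cut $U$ into $2k$ arcs, each of which joins
$F_{i+2}$ to $F_{i+7}$. Consequently
\begin{equation}\label{once}
\text{each of these $2k$ arcs crosses $\Gamma_i$ exactly once.}
\end{equation}

\emph{The crossings of $U$ with $\Gamma_i$ lie alternately on $e_i$ and
$e_{i+5}$.} Suppose not. Choose $i$ and an arc $\alpha$ of $U$ which has
both ends on $e_i$ and does not meet $\Gamma_i$ otherwise. Among all such
choices take $\alpha$ minimal under inclusion.

By \eqref{once}, $\alpha$ crosses an edge $e_j\subset F_{i+2}\cup F_{i+7}$.
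The edge $e_{j+5}$ lies in the other of these two paths, so $\alpha$
misses it. On the other hand $e_i\subset F_{j+2}\cup F_{j+7}$, so the ends
of $\alpha$ lie in the same complementary region of $\Gamma_j$. Hence
$\alpha$ crosses $\Gamma_j$ at least twice, and only on $e_j$. This gives
a shorter arc of the same kind, a contradiction.

So $U$ crosses $e_0$ exactly $k$ times. These crossings all lie on arcs
from $F_2$ to $F_7$, or all on arcs from $F_7$ to $F_2$. The winding
number of $\Gamma_0$ is constant on $F_2$ and on $F_7$. By \eqref{once},
all $k$ crossings change it by the same amount, so they traverse $e_0$ in
the same direction. Thus the winding numbers of $U$ around $p_0$ and $p_1$
differ by $k$. Each Seifert circle of $U$ contributes at most $1$ to this
difference.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $\cD$ be an admissible diagram of $G$. Decompose it into the $l+4$
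cycles of \S\ref{S2}, and smooth all their self-crossings. By lemma
\ref{lu} we get at least $l+3+k=n$ closed curves. At each vertex two of
them cross or touch, and we separate those that touch. This gives a link
projection with at least $n$ components and the same Seifert circles as
$\cD$. So $s(\cD)\ge n$.

By proposition \ref{pv}, for all large $\nu$ every admissible diagram of
$K_\nu$ has at least $n$ Seifert circles. By \eqref{genus} it has at least
$c(D_\nu)$ crossings. Since $D_\nu$ is a positive $n$-braid,
$b_p(K_\nu)=n$. Propositions \ref{pb} and \ref{ph} give the remaining
claims, and the $K_\nu$ have different genera.

Finally, $r=3$ realizes all pairs $n>m\ge8$, and $r=5$ all pairs
$n>m\ge10$.
\end{proof}

\section{The crossing number of positive knots}\label{S4}

Let $\deg P$ be the \emph{total} degree of the skein polynomial, that is,
the largest $i+j$ such that $v^iz^j$ occurs in $P$. Unlinks have
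$\deg P=0$. For $D$ and $K$ as in theorem \ref{conj} we will show that
\[
c(D)\le\deg P(K)\le c(K)+2g(K)-1 .
\]

\subsection{An upper bound for the total degree}

Consider diagrams in the plane. A crossing attached to a Seifert circle
from the outside will be called an \emph{outer crossing} of that circle.
Let $t(D)$ be the number of clockwise Seifert circles with a positive
outer crossing. A crossing lies to the left of only one of its two
circles, so it is outer for at most one clockwise circle. Hence
$t(D)\le c_+(D)$.

\begin{lemma}\label{lt}
For every link diagram $D$ we have $\deg P(D)\le 2c_+(D)-2t(D)$.
\end{lemma}

\begin{proof}
We first construct an unlink diagram $D^*$ with the same projection as
$D$, in which every clockwise circle that has an outer crossing has a
positive one.

For each link component, consider the Seifert circles it visits. Choose
one of them that is not enclosed by another one, and choose it
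counterclockwise if possible. Put a base point of the component on this
circle.

Suppose the component passes through an outer crossing of a clockwise
circle $O$. Then its base point is not in the closed disc bounded by $O$.
For otherwise $O$ would be the chosen circle. The other circle at this
crossing is also visited. It either encloses $O$, or it is
counterclockwise and enclosed by the same circles as $O$. Both
possibilities contradict our choice.

Let the height decrease along each component, starting from its base
point, and stack the components above one another. This defines the unlink
diagram $D^*$. At an outer crossing of a clockwise circle $O$, one strand
enters the closed disc of $O$ and one leaves it. The crossing is positive
exactly if the entering strand is the higher one. The arcs in the disc
from an entry to an exit contain no base point. So the sum of the entry
heights exceeds the sum of the exit heights, and some outer crossing of
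$O$ is positive.

Now we argue by induction on $c(D)$, and put $t=t(D)$. Pass from $D$ to
$D^*$ by single crossing changes, making those from negative to positive
first. Each diagram on the way contains all positive crossings of $D$ or
all positive crossings of $D^*$. The same is true of each smoothing that
occurs in the corresponding skein relations. Smoothing does not change the
Seifert circles, so all these diagrams have $t(\cdot)\ge t$.

The inequality $\deg P\le2c_+-2t$ holds for the smoothings by induction.
It holds for $D^*$, since $\deg P(D^*)=0$. It is preserved by the
relations
\[
P(D_+)=v^2P(D_-)+vzP(D_0),\qquad P(D_-)=v^{-2}P(D_+)-v^{-1}zP(D_0),
\]
because $c_+(D_-)=c_+(D_0)=c_+(D_+)-1$. So it holds for $D$.
\end{proof}

\begin{proposition}\label{pu}
Every non-trivial knot $K$ satisfies $\deg P(K)\le c(K)+2g(K)-1$.
\end{proposition}

\begin{proof}
Let $D$ be a minimal diagram, and abbreviate $c=c(D)$, $s=s(D)$ and
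$g=g(K)$. Let $o$ be the number of components of the graph obtained from
the Seifert graph by deleting the negative edges. The inequality of
Kawamura \cite{Kw} and Lobb \cite{Lo} states that
$w(D)-s+2o-1$ is at most twice the slice genus, and hence at most $2g$.
Thus
\[
2c_+(D)=c+w(D)\le c+2g+s-2o+1 .
\]
Turning the diagram over preserves the crossing signs, and exchanges
clockwise and counterclockwise circles. Averaging the two resulting cases
of lemma \ref{lt} gives
\[
\deg P\le 2c_+(D)-t',
\]
where $t'$ counts all Seifert circles with a positive outer crossing.

A circle without such a crossing encloses all other circles in its
component of the above graph. So $t'\ge s-o$, and $\deg P\le c+2g-o+1$.
This suffices if $o\ge2$.

If $o=1$, put the point at infinity in a complementary region of the
Seifert circles that contains a crossing. Then no circle encloses all the
others. So $t'=s$, and again $\deg P\le c+2g-1$.
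\end{proof}

\subsection{A lower bound for positive diagrams}

Let $h(D)\in\mathbb Z[v^{\pm1}]$ be the coefficient of $z^{c(D)-s(D)+1}$
in $P(D)$. By \eqref{skein},
\begin{equation}\label{hh}
h(D_+)=v^2h(D_-)+v\,h(D_0).
\end{equation}
For positive diagrams, $h$ can be expressed through the interior
polynomial of the Seifert graph \cite{MP,KM}, whose degree was found in
\cite{KT}. This offers another route to proposition \ref{pl}. We give a
direct proof, starting from a variant of Cromwell's argument in \cite{Cr}.

\begin{lemma}\label{ln}
If $D$ is connected and has at most one negative crossing, then $h(D)$ has
non-negative coefficients.
\end{lemma}

\begin{proof}
Put a base point just before the overpass of the negative crossing, or
anywhere if there is none, and walk along the diagram. A crossing that is
first met on its underpass is positive. If it is nugatory, switch it; this
does not change the link. Otherwise apply \eqref{hh}, and continue the
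walk in both new diagrams, which are connected.

In the end $h(D)$ is a non-negative combination of polynomials $h(D')$.
Each $D'$ is connected, and its based component $J$ is descending and lies
on top. If $J$ is the only component, then $P(D')=1$ and
$h(D')\in\{0,1\}$.

Otherwise let $D''$ be obtained by erasing $J$, and let $j>0$ be the
number of crossings between $J$ and $D''$. Superimpose the Seifert circles
of $J$ and $D''$, and smooth these $j$ crossings one at a time. The first
smoothing merges two curves, and each further one adds at most one curve.
So
\[
s(D')\le s(D'')+s(J)+j-2\le s(D'')+c(J)+j-1 .
\]
Thus $c(D'')-s(D'')<c(D')-s(D')$. Since $P(D')=P(D'')(v^{-1}-v)/z$,
Morton's inequality for $D''$ gives $h(D')=0$.
\end{proof}

\begin{proposition}\label{pl}
If $D$ is a connected reduced positive link diagram, then $h(D)\ne0$ and
$\max\deg h(D)\ge s(D)-1$. Hence $\deg P(D)\ge c(D)$.
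\end{proposition}

\begin{proof}
We use induction on $c(D)$. If $c(D)=0$, then $h(D)=1$. Otherwise the
Seifert graph, being connected and bridgeless, has an ear decomposition.
So it contains a path or cycle of some length $q\ge1$ whose interior
vertices have valence two, and whose removal leaves a connected bridgeless
graph. Each interior vertex is a Seifert circle with both its crossings on
the same side, so it bounds a bigon face.

Apply \eqref{hh} to a crossing of this ear. By lemma \ref{ln} the two
terms do not cancel.

If $q\le2$, then $D_0$ is reduced and positive, after removing a kink if
$q=2$. It has at least $s(D)-1$ Seifert circles. So
$\max\deg h(D)\ge1+(s(D)-2)$.

If $q\ge3$, a Reidemeister II move in $D_-$ shortens the ear by two. This
gives a reduced positive diagram with $c(D)-2$ crossings and $s(D)-2$
Seifert circles, and so with the same $h$ as $D_-$. Hence
$\max\deg h(D)\ge2+(s(D)-3)$.

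The last claim follows from $(s(D)-1)+(c(D)-s(D)+1)=c(D)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{conj}]
Propositions \ref{pl} and \ref{pu} give $c(D)\le c(K)+2g(K)-1$. Seifert's
algorithm on a minimal diagram gives $2g(K)\le c(K)-1$, and so
$c(D)\le2c(K)-2$.
\end{proof}

\end{document}
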